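\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={5.8in,8.3in},centering]{geometry}
\usepackage{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{parskip}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\gen}{\mathfrak{A}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}

\title[Equivalence of guided and conditioned diffusions]{A short proof of the equivalence of guided and conditioned diffusions on manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bridges of a Brownian motion with drift on a compact manifold can be sampled by reweighting a process that is guided by the heat kernel. Corstanje, van der Meulen, Schauer and Sommer proved that the laws of the two processes are equivalent and identified the likelihood ratio. We give a short proof of their theorem. One application of It\^o's formula shows that the time integral of the norm of the guiding term has exponential moments of all orders, and the theorem then follows by dominated convergence. The only estimate needed for the heat kernel is the uniform bound $\kappa\le Kt^{-d/2}$. The argument also shows that the importance weights have finite moments of all orders.
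\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact connected Riemannian manifold of dimension $d$, without boundary, and let $X$ be a Brownian motion on $M$ with smooth drift $V$. That is, $X=\pi(U)$ is the projection to $M$ of the solution of the stochastic differential equation (SDE)
\begin{equation}\label{eq:sde}
\dd U_t=\tilde V(U_t)\dd t+\sum_{i=1}^d H_i(U_t)\circ\dd W^i_t,\qquad \pi(U_0)=x_0,
\end{equation}
on the orthonormal frame bundle. Here $\tilde V$ is the horizontal lift of $V$, the $H_i$ are the canonical horizontal fields, and $W$ is a Brownian motion in $\mathbb R^d$. Fix $T>0$ and $x_T\in M$, and put $g(t,x)=\kappa(T-t,x,x_T)$, where $\kappa$ is the heat kernel. Adding $\nabla\log g$ to the drift gives the \emph{guided process}. The main theorem of \citet{CMSS} says that its law on $[0,T]$ is equivalent to that of $X$ conditioned on $X_T=x_T$, with an explicit density. Our purpose is to give a simpler proof of this theorem.

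\subsection{Motivation and applications}
Bayesian inference for a discretely observed diffusion often requires sampling the path between two observations. The drift of this bridge involves the transition density of $X$, which is seldom available. The guided process involves only $\kappa$, so it can serve as a proposal in importance sampling or in a Metropolis--Hastings algorithm. These algorithms rely on equivalence of the two laws on the whole of $[0,T]$. On $[0,t]$ with $t<T$, equivalence follows from Girsanov's theorem. The difficulty lies at time $T$, where the guiding term is singular.

\subsection{Related work}
Guided processes in Euclidean space go back to \citet{Clark} and \citet{DelyonHu}. Guiding by the transition density of an auxiliary process is due to \citet{SMZ}, and \citet{CMS} give an abstract criterion for absolute continuity up to time $T$.

The proof in \citet{CMSS} verifies five conditions of that criterion for a family of localising events. It uses two-sided Gaussian bounds for $\kappa$, a pointwise bound for $\nabla\log\kappa$, and a comparison of the transition density of $X$ with $\kappa$. These are combined with a stopping time estimate, an almost sure martingale bound and a nonlinear Gr\"onwall inequality.

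Another route is to compare both laws with the bridge of a reference process through Girsanov's theorem; see \citet{DelyonHu}. \citet[Theorem 6.2]{vdM} follows this route for a Euclidean diffusion conditioned on its terminal direction, and obtains equivalence for almost every direction. On a manifold, this route calls for stochastic integration along the Brownian bridge up to time $T$, and hence for the semimartingale property of that bridge \citep{Bismut,Driver}. The usual proofs of this property rest on pointwise gradient estimates for $\kappa$; see \citet{XMLi} and \citet{Guneysu}. \citet{XDLi} proves Fernique-type integrability for the anti-development of the Brownian bridge, a result close in nature to the case $V=0$ of Proposition~\ref{prop:moments} below. None of these results is used here.

\subsection{Approach and main results}
The equivalence is stated in Theorem~\ref{thm:main}. We derive it from Proposition~\ref{prop:moments}, which says that under the guided law
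\[
\int_0^T|\nabla\log g(t,X_t)|\dd t
\]
has exponential moments of all orders. This provides an integrable bound for the weights that is uniform in time, so we can let $t\uparrow T$ without localising.

To prove the proposition, we apply the generator of the guided process to $e^{\eta u}$, where
\[
u(t,x)=\log\frac{K(T-t)^{-d/2}}{g(t,x)}\ge0
\]
and $\eta(t)$ is a multiple of $\sqrt{T-t}$. Up to the choice of constants and exponents, $\eta u$ is the Lyapunov function $\xi$ of \citet{CMSS}; the function $u$ also appears in the gradient estimate of \citet{Hamilton}. The drift of $\eta u$ contains the term $-\frac12\eta|\nabla\log g|^2$. \citet{CMSS} discard this term and then control $\nabla\log g$ through the distance to $x_T$. Our simplification is to keep it. After exponentiating, it absorbs the It\^o correction, the contribution of $V$ and any multiple of $|\nabla\log g|$, at a cost that is deterministic and integrable in time. The final step, identifying $\lim_{t\uparrow T}\EE[g(t,X_t)\mid\FF_s]$, is the one used by \citet{CMS,CMSS}.

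\subsection{Outline}
Section~\ref{sec:background} lists the standard facts that we use. The results are stated in Section~\ref{sec:guided} and carried over to diffeomorphic manifolds in Section~\ref{sec:comparison}. Section~\ref{sec:proofs} contains the proofs. The appendix recalls the classical derivation of the uniform bound on $\kappa$.

\section{Background on diffusions on manifolds}\label{sec:background}

General references for this section are \citet[Chapter V]{IW} and \citet{Hsu}. We work on $C([0,T),M)$, with coordinate process $X$ and natural filtration $(\FF_t)_{t<T}$, and set $\FF_T=\sigma(\bigcup_{t<T}\FF_t)$. A subscript $t$ on a measure denotes its restriction to $\FF_t$. We write $\PP$ for the law of the process defined by \eqref{eq:sde}. Its space-time generator is
\[
\gen=\partial_t+V+\tfrac12\Delta .
\]

Since $M$ is compact and connected, $X$ has a transition density $p(s,x;t,y)$ with respect to the volume measure $\mathrm dy$. This density is smooth and strictly positive on $\{s<t\}$, and $\gen p=0$ in the variables $(s,x)$. For $V=0$ it is the heat kernel $\kappa(t-s,x,y)$, which is symmetric in $x$ and $y$. There is a constant $K$ such that
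\begin{equation}\label{eq:nash}
\kappa(t,x,y)\le Kt^{-d/2},\qquad 0<t\le T,\quad x,y\in M;
\end{equation}
see Appendix~\ref{app:nash}.

Let $f$ be smooth and strictly positive on $[0,T)\times M$. If $V$ is replaced by $V+\nabla\log f$ in \eqref{eq:sde}, the solution exists on $[0,T)$, because the orthonormal frame bundle is compact. Denote the law of its projection by $\PP^f$. The corresponding generator is
\[
\gen^f=\gen+\langle\nabla\log f,\nabla\,\cdot\,\rangle .
\]
For each $t<T$, all coefficients are bounded on $[0,t]\times M$. Hence It\^o's formula and Girsanov's theorem give
\begin{equation}\label{eq:change}
\frac{\dd\PP^f_t}{\dd\PP_t}=E^f_t(X):=\frac{f(t,X_t)}{f(0,x_0)}\exp\left(-\int_0^t\frac{\gen f}{f}(s,X_s)\dd s\right),\qquad t<T,
\end{equation}
which is how \citet{CMSS} define $\PP^f$. Likewise, for every smooth $\varphi>0$ on $[0,T)\times M$, It\^o's formula gives
\begin{equation}\label{eq:ito}
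\EE^f\left[\varphi(t,X_t)\exp\left(-\int_0^t\frac{\gen^f\varphi}{\varphi}(s,X_s)\dd s\right)\right]=\varphi(0,x_0),\qquad t<T.
\end{equation}
There is no need to localise, since the expression in brackets is bounded on each interval $[0,t]$.

\section{Guiding by the heat kernel}\label{sec:guided}

Fix arbitrary $x_0,x_T\in M$ and define
\[
h(t,x)=p(t,x;T,x_T),\qquad g(t,x)=\kappa(T-t,x,x_T),\qquad r=\nabla\log g .
\]
Then $\PP^h$ is the law of $X$ conditioned on $X_T=x_T$, and $\PP^g$ is the law of the guided process. Put
\[
\Psi_{t,g}(X)=\exp\left(\int_0^tV(\log g)(s,X_s)\dd s\right),\qquad t\le T .
\]
We have $\gen h=0$. The heat equation $\partial_tg+\frac12\Delta g=0$ gives $\gen g/g=V(\log g)$. Thus, for $t<T$, \eqref{eq:change} reads
\begin{equation}\label{eq:beforeT}
h(0,x_0)\dd\PP^h_t=h(t,X_t)\dd\PP_t,\qquad
g(0,x_0)\,\Psi_{t,g}(X)\dd\PP^g_t=g(t,X_t)\dd\PP_t .
\end{equation}

The next result is Theorem~3.4 in the arXiv version of \citet{CMSS}, whose function $h$ is the bridge function defined above. We have added the convergence of the paths to the statement. It shows that both measures are laws on $C([0,T],M)$.

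\begin{thm}\label{thm:main}
Let $V$ be any smooth vector field on the compact manifold $M$. The integral defining $\Psi_{T,g}(X)$ converges absolutely $\PP^g$-almost surely, the measures $\PP^h_T$ and $\PP^g_T$ are equivalent, and
\begin{equation}\label{eq:main}
\frac{\dd\PP^h_T}{\dd\PP^g_T}=\frac{g(0,x_0)}{h(0,x_0)}\,\Psi_{T,g}(X).
\end{equation}
Under either measure, $X_t\to x_T$ almost surely as $t\uparrow T$.
\end{thm}

The proof, given in Section~\ref{sec:proof-main}, needs a single estimate. Let $v=\max_M|V|$.

\begin{prop}\label{prop:moments}
For every $\lambda\ge0$,
\[
\EE^g\exp\left(\lambda\int_0^T|r(s,X_s)|\dd s\right)\le\left(\frac{Ke^d}{T^{d/2}g(0,x_0)}\right)^{1/2}e^{4T(\lambda+v)^2}.
\]
\end{prop}

This is proved in Section~\ref{sec:proof-moments}. Since $|V(\log g)|\le v|r|$, the proposition also shows that $\EE^g[\Psi_{T,g}(X)^q]<\infty$ for every real $q$. In particular, $g(0,x_0)\Psi_{T,g}(X)$, which by \eqref{eq:main} is an unbiased estimator of $p(0,x_0;T,x_T)$, has finite variance.

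\section{Comparison manifolds}\label{sec:comparison}

Let $\Phi\colon M\to N$ be a diffeomorphism. Write $Y=\Phi(X)$, $y_0=\Phi(x_0)$ and $\Phi_*f(t,y)=f(t,\Phi^{-1}(y))$. Let $\QQ$ be the law of $Y$, and define $\QQ^{\Phi_*f}$ by \eqref{eq:change}, using the generator of $Y$. The likelihood ratio in Theorem~4.2 of \citet{CMSS} is an immediate consequence of Theorem~\ref{thm:main}.

\begin{cor}\label{cor:comparison}
The measures $\QQ_T^{\Phi_*h}$ and $\QQ_T^{\Phi_*g}$ are equivalent, and
\[
\frac{\dd\QQ^{\Phi_*h}_T}{\dd\QQ^{\Phi_*g}_T}(Y)=\frac{\Phi_*g(0,y_0)}{\Phi_*h(0,y_0)}\,\Psi_{T,g}(\Phi^{-1}(Y)).
\]
\end{cor}
\begin{proof}
The generator of $Y$ sends $\Phi_*f$ to $\Phi_*(\gen f)$, so $E_t^{\Phi_*f}(Y)=E^f_t(X)$ for $t<T$. Hence $\QQ^{\Phi_*f}$ is the image of $\PP^f$ under the bimeasurable bijection $X\mapsto\Phi(X)$. Apply this bijection to \eqref{eq:main}.
\end{proof}

\section{Proofs}\label{sec:proofs}

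\subsection{Proof of Proposition~\ref{prop:moments}}\label{sec:proof-moments}
Define
\[
u(t,x)=\log\frac{K(T-t)^{-d/2}}{g(t,x)},\qquad \eta(t)=\frac12\sqrt{\frac{T-t}{T}},\qquad \varphi=e^{\eta u}.
\]
By \eqref{eq:nash}, $u\ge0$ and so $\varphi\ge1$. The heat equation gives $(\partial_t+\frac12\Delta)\log g=-\frac12|r|^2$. Since $\nabla u=-r$ and the guided process has drift $V+r$,
\[
\gen^gu=\frac{d}{2(T-t)}+\frac12|r|^2-\langle V+r,r\rangle
=\frac{d}{2(T-t)}-\langle V,r\rangle-\frac12|r|^2 .
\]
By the chain rule,
\[
\frac{\gen^g\varphi}{\varphi}=\eta'u+\eta\,\gen^gu+\frac{\eta^2}2|r|^2
=\eta'u+\frac{\eta d}{2(T-t)}-\eta\langle V,r\rangle-\frac{\eta(1-\eta)}2|r|^2 .
\]
Now $\eta'u\le0$ and $0<\eta\le\frac12$. Completing the square in $|r|$, we find
\[
\frac{\gen^g\varphi}{\varphi}+\lambda|r|
\le\frac{\eta d}{2(T-t)}+(\lambda+v)|r|-\frac\eta4|r|^2
\le\frac{\eta d}{2(T-t)}+\frac{(\lambda+v)^2}{\eta}=:c(t).
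\]
Insert this inequality and $\varphi\ge1$ into \eqref{eq:ito}, with $f=g$. For $t<T$ this yields
\[
\EE^g\exp\left(\lambda\int_0^t|r(s,X_s)|\dd s\right)\le\varphi(0,x_0)\exp\left(\int_0^Tc(s)\dd s\right).
\]
Here $\varphi(0,x_0)^2=KT^{-d/2}/g(0,x_0)$ and $\int_0^Tc(s)\dd s=d/2+4T(\lambda+v)^2$. Let $t\uparrow T$ and use monotone convergence. \qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof-main}
Write $\Psi_t=\Psi_{t,g}(X)$ and $I=\int_0^T|r(s,X_s)|\dd s$. By Proposition~\ref{prop:moments}, $I$ is finite $\PP^g$-almost surely. As $|V(\log g)|\le v|r|$, the integral defining $\Psi_T$ converges absolutely, and
\begin{equation}\label{eq:dom}
\Psi_t\to\Psi_T\in(0,\infty)\quad\PP^g\text{-a.s.},\qquad \sup_{t<T}\Psi_t\le e^{vI}\in L^1(\PP^g).
\end{equation}

\emph{The likelihood ratio.} Let $s<t<T$ and $B\in\FF_s$. By \eqref{eq:beforeT} and the Markov property,
\[
g(0,x_0)\,\EE^g[\ind_B\Psi_t]=\EE[\ind_B\,g(t,X_t)]
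=\EE\left[\ind_B\int_Mp(s,X_s;t,y)\,g(t,y)\dd y\right].
\]
By symmetry of $\kappa$, the measure $g(t,y)\dd y$ is the law at time $T-t$ of a Brownian motion started at $x_T$. It therefore converges weakly to $\delta_{x_T}$ as $t\uparrow T$. Moreover, $p(s,x;t,y)\to p(s,x;T,y)$ uniformly in $(x,y)$. Hence the inner integral converges boundedly to $p(s,X_s;T,x_T)=h(s,X_s)$. On the left, \eqref{eq:dom} allows dominated convergence. We obtain
\[
g(0,x_0)\,\EE^g[\ind_B\Psi_T]=\EE[\ind_B\,h(s,X_s)]=h(0,x_0)\,\PP^h(B).
\]
The outer terms are finite measures in $B$. They agree on the algebra $\bigcup_{s<T}\FF_s$, and hence on $\FF_T$. This proves \eqref{eq:main}. The density is strictly positive, so the two laws are equivalent.

\emph{The endpoint.} Let $\phi$ be smooth on $M$. Under $\PP^g$, the process $\phi(X_t)-\int_0^t\gen^g\phi(s,X_s)\dd s$ is a martingale with quadratic variation at most $T\max|\nabla\phi|^2$, so it converges as $t\uparrow T$. The integral converges as well, because $|\gen^g\phi|\le C(1+|r|)$ and $I<\infty$. Taking for $\phi$ the coordinates of an embedding of $M$ in a Euclidean space, we see that $X_T:=\lim_{t\uparrow T}X_t$ exists $\PP^g$-almost surely. By \eqref{eq:dom} and \eqref{eq:beforeT},
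\[
g(0,x_0)\,\EE^g[\Psi_T\dist(X_T,x_T)]
=\lim_{t\uparrow T}\int_M\dist(y,x_T)\,p(0,x_0;t,y)\,g(t,y)\dd y=0,
\]
where the last equality follows from the same weak convergence as before. Since $\Psi_T>0$, we have $X_T=x_T$ almost surely under $\PP^g$, and therefore also under $\PP^h$. \qed

\appendix
\section{The uniform bound on the heat kernel}\label{app:nash}

For completeness we recall the argument of \citet{Nash} for \eqref{eq:nash}. Nash's inequality, transferred from $\mathbb R^d$ to $M$ by a finite partition of unity, states that there is a constant $A$ such that
\[
\|\phi\|_2^{2+4/d}\le A\left(\|\nabla\phi\|_2^2+\|\phi\|_2^2\right)\|\phi\|_1^{4/d},\qquad\phi\in C^\infty(M).
\]
Take $\phi_t=\kappa(t,x,\cdot)$, so that $\|\phi_t\|_1=1$, and let $n(t)=e^{-t}\|\phi_t\|_2^2$. The heat equation gives
\[
n'=-e^{-t}\left(\|\nabla\phi_t\|_2^2+\|\phi_t\|_2^2\right)\le-A^{-1}n^{1+2/d}.
\]
Thus $(n^{-2/d})'\ge2/(dA)$, and so $n(t)\le(dA/(2t))^{d/2}$. By the semigroup property, symmetry and the Cauchy--Schwarz inequality,
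\[
\kappa(t,x,y)\le\|\kappa(t/2,x,\cdot)\|_2\,\|\kappa(t/2,y,\cdot)\|_2\le e^{t/2}(dA/t)^{d/2}.
\]

\end{document}
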